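# The Hamiltonian-Krein index decides nonlinear stability for generic suspension bridge equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian-Krein index (HKI) of a traveling wave counts its unstable eigenvalues together with its purely imaginary eigenvalues of negative Krein signature. A wave of index zero is orbitally stable. We prove the converse for the suspension bridge equation $\partial_t^2u+\partial_x^4u+f(u)=0$ with a generic restoring force: a nondegenerate pulse, of any speed and shape, is orbitally stable if and only if its HKI is zero. Genericity is in the sense of Baire, either in $C^1$, or in $C^\infty$ among forces which are linear to infinite order at the rest state. Nothing is assumed about internal modes, resonances, or the Fermi golden rule. In particular, the spectrally stable $n$-pulses found by Kapitula, Parker and Sandstede for $f(u)=\mathrm e^u-1$ are nonlinearly unstable after a generic $C^1$-small change of $f$, although they remain linearly stable.

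## 1. Introduction

We study the nonlinear stability of traveling waves of a Hamiltonian system which is second order in time. The HKI of such a wave is the number of directions in which the energy decreases at fixed momentum. If there are none, the wave is orbitally stable. Otherwise, each such direction is accounted for by an eigenvalue of the linearization which either has positive real part, or is purely imaginary with negative Krein signature.

Kapitula, Parker and Sandstede [12] used the Krein matrix to locate these eigenvalues for the multi-pulses of a suspension bridge model. Under hypotheses on the primary pulse they found $n$-pulses, for every $n\ge2$, for which all of them are purely imaginary. These waves are spectrally stable saddle points of the energy, and their nonlinear stability was left undecided. For a system with two degrees of freedom, KAM theory shows that such a saddle is typically stable. On the line one expects the opposite, because a mode of negative energy grows when it emits radiation. We prove that generically this always happens.

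The equation is
$$\partial_t^2u+\partial_x^4u+f(u)=0,\qquad f\in C^1(\mathbb R),\quad f(0)=0,\quad f'(0)=1.\tag{1.1}$$
The model goes back to McKenna and Walter [17], whose force is $\max(u,-1)$ in these variables. The force $\mathrm e^u-1$ used in [12] is due to Chen and McKenna [7]. We write $\mathbf u=(u,\partial_tu)$ and work in $X=H^2(\mathbb R)\times L^2(\mathbb R)$, with $\|\mathbf v\|^2=\int(v_1''^2+v_1^2+v_2^2)\,\mathrm dx$. With $F(u)=\int_0^uf$, the conserved energy and momentum are
$$E(\mathbf v)=\int\Big(\tfrac12v_2^2+\tfrac12v_1''^2+F(v_1)\Big)\mathrm dx,\qquad P(\mathbf v)=-\int v_1'v_2\,\mathrm dx .$$

A *pulse* of speed $c$, with $c^2<2$, is a nonzero solution $U\in H^4$ of $U''''+c^2U''+f(U)=0$. We put $\mathbf U=(U,-cU')$ and $\tau_y\mathbf v=\mathbf v(\cdot+y)$, and define the tube
$$\mathcal T_\delta(\mathbf U)=\{\mathbf v:\ \|\tau_y\mathbf v-\mathbf U\|\le\delta\text{ for some }y\}.$$
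The pulse is *orbitally stable* if, for each $\delta>0$, all solutions which start close enough to $\mathbf U$ stay in $\mathcal T_\delta(\mathbf U)$ for $t\ge0$.

Linearizing in the co-moving frame gives the star-even polynomial
$$\mathcal P_2(\lambda)=\lambda^2-2c\lambda\partial_x+\mathcal A_0,\qquad\mathcal A_0=\partial_x^4+c^2\partial_x^2+f'(U).$$
If $\ker\mathcal A_0=\operatorname{span}\{U'\}$, the pulse lies on a branch parametrized by $c$, and we set $d''(c)=-\partial_c(c\|U'\|_{L^2}^2)$. The pulse is *nondegenerate* if in addition $d''(c)\neq0$. Its HKI is then [4, 12]
$$K_{\rm Ham}=\mathrm n(\mathcal A_0)-\mathrm n(-d''(c)),\tag{1.2}$$
where $\mathrm n$ counts negative eigenvalues.

Next we specify the spaces of forces. Let $\mathcal F_1$ consist of all $f$ allowed in (1.1), with the $C^1_{\rm loc}$ topology. For $a>0$ let $\mathcal E_a$ consist of the smooth forces which obey Hooke's law, $f(u)=u$, for $|u|\le a$, with the $C^\infty_{\rm loc}$ topology. A separable, completely metrizable space $\mathcal F$ is *admissible* if there are continuous inclusions $\mathcal E_a\subset\mathcal F\subset\mathcal F_1$ for all $a$, and $\bigcup_a\mathcal E_a$ is dense in $\mathcal F$. By cutting off $f(u)-u$ near the origin and mollifying, one sees that the following spaces are admissible:

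(a) $\mathcal F_1$ itself, and $\mathcal F_1\cap C^\infty(\mathbb R\setminus\{0\})$ with its natural topology. Both contain $\mathrm e^u-1$.

(b) For $2\le m\le\infty$, the $C^m$ forces for which $f(u)-u$ vanishes at the origin together with its first $m$ derivatives, with the $C^m_{\rm loc}$ topology. These contain the smoothings of the McKenna-Walter force.

**Theorem 1.1.** *Let $\mathcal F$ be admissible. For every $f$ in a residual subset of $\mathcal F$, every nondegenerate pulse $U$ of (1.1) has the following properties.*

*(a) There is a $\delta>0$ such that no solution with $P(\mathbf u)=P(\mathbf U)$ and $E(\mathbf u)<E(\mathbf U)$ stays in $\mathcal T_\delta(\mathbf U)$ for all $t\ge0$.*

*(b) The pulse is orbitally stable if and only if $K_{\rm Ham}=0$.*

One residual set serves for all pulses and all speeds.

**Remark 1.2.** The theorem does not decide stability for the single force $\mathrm e^u-1$. It also does not cover $C^2$-small perturbations of that force, since Hookean forces are not $C^2$-dense when $f''(0)\ne0$. The proof gives no estimate of the time needed to leave the tube.

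The theory of Grillakis, Shatah and Strauss [11] gives stability when $K_{\rm Ham}=0$, and a real unstable eigenvalue when $K_{\rm Ham}$ is odd. It was applied to (1.1) with computer assistance in [18], and simulations of the waves can be found in [5, 7]. For spectrally stable waves of positive index, the closest rigorous results are those of Cuccagna [8] and Cuccagna and Maeda [9]; see also [14]. They prove orbital instability for Schrödinger equations in dimension at least two. They assume the absence of embedded eigenvalues and threshold resonances, as well as nonresonance conditions and a Fermi golden rule in the sense of [20, 21]. Genericity of such a rule is known for small solutions of a Klein-Gordon equation in three dimensions [2]. Recent one-dimensional work such as [6] treats a mode of positive signature by virial estimates and a golden rule.

These methods are hard to apply to an $n$-pulse. Its interaction eigenvalues are exponentially small in the distance between the peaks, so the first harmonic able to radiate has exponentially large order. To our knowledge, no spectrally stable nondegenerate pulse of (1.1) was previously known to be unstable, for any $f$.

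Our proof uses no expansion in harmonics. A solution of lower energy which stays near the pulse produces a nearby solution which does not radiate at all. For a generic force, a crest whose height changes must radiate. The nonradiating solution therefore has crests of constant height, and in the limit we obtain an eigenfunction which vanishes at every crest in the tail of the pulse. The dispersion relation rules this out.

Several ingredients are borrowed. The reduction to a compact solution follows the scheme of Martel and Merle [16] and Kenig and Merle [13]. Nonradiating limit trajectories are central in the work of Komech and Komech [15]. The comparison with the energy of neighboring waves appears in [9], and the category argument in Section 6 is that of Fort [10]. That roughness forces radiation is a principle familiar from scattering by corners [3].

Section 2 constructs the nonradiating solution. Section 3 contains the two results on crests, one nonlinear and one linear. Section 4 combines them to prove Theorem 1.1, and Section 5 applies the theorem to the $n$-pulses of [12]. The nonlinear result on crests is proved in Section 6.

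## 2. The excess energy

### 2.1. General setting

Put $g(u)=u-f(u)$ and $\Box=\partial_t^2+\partial_x^4+1$, so that (1.1) reads $\Box u=g(u)$. The dispersion relation of $\Box$ is $\Omega(k)=\sqrt{1+k^4}$. The free flow is unitary on $X$, and $g$ is Lipschitz from bounded subsets of $H^2$ to $L^2$. Solutions thus exist, and are unique, for as long as they stay bounded in $X$. We note that
$$\|v_1\|_{L^\infty}\le\|\mathbf v\|,\qquad|P(\mathbf v)|\le\frac{1}{2\sqrt2}\|\mathbf v\|^2.\tag{2.1}$$

**Lemma 2.1.** *Let $f_j\to f$ in $\mathcal F_1$. Let $\mathbf u_j$ be solutions for $f_j$ which are uniformly bounded in $X$ on a time interval containing $0$, with $\mathbf u_j(0)\rightharpoonup\mathbf v$. Then the solution $\mathbf u$ for $f$ with datum $\mathbf v$ exists on that interval, $\mathbf u_j(t)\rightharpoonup\mathbf u(t)$, and $u_j\to u$ locally uniformly.*

*Proof.* The $u_j$ are bounded in $H^2$ and uniformly Lipschitz in time with values in $L^2$, so they are equicontinuous. Along a subsequence they converge locally uniformly, and $g_j(u_j(t))$ converges weakly in $L^2$. Pass to the limit in Duhamel's formula, and use uniqueness. ∎

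A nondegenerate pulse $\mathbf U$ is a critical point of $E-cP$. The Hessian $\mathcal L$ and the generator $\mathcal B$ of the linearized flow in the co-moving frame are
$$\langle\mathcal L\mathbf v,\mathbf v\rangle=\|v_2+cv_1'\|_{L^2}^2+\langle\mathcal A_0v_1,v_1\rangle,\qquad\mathcal B\mathbf v=\big(v_2+cv_1',\ cv_2'-v_1''''-f'(U)v_1\big).$$
The first component of an eigenvector of $\mathcal B$ with eigenvalue $\lambda$ is a nonzero element of $\ker\mathcal P_2(\lambda)$. By (2.1), and because $f'(U)\to1$ at infinity, $\mathcal L$ is the sum of a coercive form and a compact one.

The group $\mathrm e^{t\mathcal B}$ preserves $\mathcal L$ and the symplectic form $\sigma(\mathbf v,\mathbf w)=\int(v_2w_1-v_1w_2)\,\mathrm dx$. Differentiating the profile equation gives
$$\mathcal B\mathbf U'=0,\qquad\mathcal B\,\partial_c\mathbf U=-\mathbf U',\qquad\mathcal L\,\partial_c\mathbf U=P'(\mathbf U)=\sigma(\mathbf U',\cdot),\qquad\sigma(\mathbf U',\partial_c\mathbf U)=-d''(c).$$
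Consequently,
$$X=\operatorname{span}\{\mathbf U',\partial_c\mathbf U\}\oplus X_1,\qquad X_1=\{\mathbf v:\ \sigma(\mathbf U',\mathbf v)=\sigma(\partial_c\mathbf U,\mathbf v)=0\},\tag{2.2}$$
and the splitting is invariant and $\mathcal L$-orthogonal. The kernels of $\mathcal L$ and $\mathcal B$ are spanned by $\mathbf U'\notin X_1$, and $\langle\mathcal L\partial_c\mathbf U,\partial_c\mathbf U\rangle=-d''(c)$. By (1.2), $X_1$ with the form $\mathcal L$ is a Pontryagin space with exactly $K_{\rm Ham}$ negative squares.

### 2.2. Families of pulses

Nondegenerate pulses persist when $f$ and $c$ vary. To see this, apply the implicit function theorem to
$$V''''+c^2V''+f(V)+\mu U'=0,\qquad V-U\perp U',$$
and pair the equation with $V'$ to get $\mu=0$. We obtain a *local family* of nondegenerate pulses $U_{f,c}\in H^4$. Here $f$ ranges over an open set $\mathcal N\subset\mathcal F$, and $c$ over an open interval $J$ with $c_*=\sup_J|c|<\sqrt2$. Both $U_{f,c}$ and $\partial_cU_{f,c}$ are continuous in $(f,c)$, and every nearby pulse is a translate of a member of the family.

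Since $d''\ne0$, the momentum is a coordinate along each branch. Define $E_f^*$ by $E_f^*(P(\mathbf U_{f,c}))=E(\mathbf U_{f,c})$. Its derivative at this point is $c$. The *excess energy*
$$\mathcal H_f(\mathbf v)=E(\mathbf v)-E_f^*(P(\mathbf v))$$
is conserved and translation invariant.

Fix a compact interval $I\subset J$ and a force $f_0\in\mathcal N$. Write $\mathbf U^0_c=\mathbf U_{f_0,c}$ and $\kappa=\frac12(1-c_*/\sqrt2)$. We always take $\delta>0$ and an open neighborhood $\mathcal N_0$ of $f_0$ so small that, for $f\in\mathcal N_0$ and $c\in I$:

(i) $P(\mathcal T_\delta(\mathbf U_c^0))$ lies in a fixed compact subinterval of the domain of $E_f^*$;

(ii) $f'(u)\ge1-\kappa$ for $|u|\le2\delta$;

(iii) $\|\tau_yU_c^0-U_c^0\|_{L^2}>3\delta$ for $|y|\ge1$.

### 2.3. Trapped solutions

Let $\mathcal Y_\delta(f,c)$ be the set of data $\mathbf v$ with $\|\mathbf v-\mathbf U_c^0\|\le\delta$ whose solution stays in $\mathcal T_\delta(\mathbf U^0_c)$ for all $t\ge0$. For such a solution choose $\xi(t)$ with $\xi(0)=0$ and $\|\tau_{\xi(t)}\mathbf u(t)-\mathbf U_c^0\|\le\delta$. Since $\partial_tu$ is bounded in $L^2$, condition (iii) shows that $|\xi(t)-\xi(t')|\le1$ when $|t-t'|$ is small. Hence
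$$|\xi(t)-\xi(t')|\le C(1+|t-t'|),\tag{2.3}$$
with $C$ independent of the solution.

**Lemma 2.2.** *Suppose that $f_j\to f$ in $\mathcal N_0$, $c_j\to c$ in $I$, $\mathbf v_j\in\mathcal Y_\delta(f_j,c_j)$ and $\mathbf v_j\rightharpoonup\mathbf v$. Then $\mathbf v\in\mathcal Y_\delta(f,c)$, and*
$$\mathcal H_{f_j}(\mathbf v_j)\ge\mathcal H_f(\mathbf v)+\tfrac\kappa2\|\mathbf v_j-\mathbf v\|^2+o(1).$$

*Proof.* The first claim follows from Lemma 2.1, the bound (2.3), and the fact that balls are weakly closed.

For the second, note that $\mathcal H_{f_j}(\mathbf v_j)-\mathcal H_f(\mathbf v_j)\to0$, and put $\mathbf r_j=\mathbf v_j-\mathbf v$. Outside a fixed compact interval the first components of $\mathbf v_j$ and $\mathbf v$ are bounded by $2\delta$. On that interval the first component of $\mathbf r_j$ tends to zero uniformly. Taylor's formula and (ii) give
$$E(\mathbf v_j)-E(\mathbf v)\ge\tfrac12(1-\kappa)\|\mathbf r_j\|^2+o(1).$$
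Also $P(\mathbf v_j)-P(\mathbf v)=P(\mathbf r_j)+o(1)$. By (2.1) and $|(E_f^*)'|\le c_*$,
$$|E_f^*(P(\mathbf v_j))-E_f^*(P(\mathbf v))|\le\tfrac12(1-2\kappa)\|\mathbf r_j\|^2+o(1).$$
Subtracting gives the result. ∎

We call a solution *compact* if it is defined for all $t\in\mathbb R$, and if $\tau_{\xi(t)}\mathbf u(t)$ stays in a compact subset of $X$ for some function $\xi$ with $|\xi(t)|\le C(1+|t|)$.

**Lemma 2.3.** *If $\mathcal H_f$ takes a negative value on $\mathcal Y_\delta(f,c)$, then there is a compact solution with $\mathcal H_f<0$ which lies in $\mathcal T_\delta(\mathbf U_c^0)$ for all $t\in\mathbb R$.*

*Proof.* By Lemma 2.2, $\mathcal H_f$ attains its minimum on $\mathcal Y_\delta(f,c)$, and the set $Z$ of minimizers is compact in the norm of $X$. If $\mathbf u(0)\in Z$, then $\tau_{\xi(t)}\mathbf u(t)\in Z$ for all $t\ge0$, because $\mathcal H_f$ is conserved. By Lemma 2.1 and (2.3), a subsequence of the solutions $\tau_{\xi(j)}\mathbf u(\cdot+j)$ converges to a solution defined on $\mathbb R$. At each time $t$ this solution has a translate in $Z$, with a shift of size at most $C(1+|t|)$. ∎

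## 3. The crests

The following result is the only place where the structure of a generic force is used. Its proof is deferred to Section 6.

**Theorem 3.1.** *For each $a>0$ there is a residual set $\mathcal G_a\subset\mathcal E_a$ such that, for $f\in\mathcal G_a$, every compact solution $u$ is smooth and has the following property. Let $|s|>a$ and $t\in\mathbb R$. If $\partial_x^2u\ne0$ at every critical point of $u(t,\cdot)$ with value $s$, then $\partial_tu=0$ at each of these points.*

In other words, nondegenerate crests cannot change their height. We now show that the linearized version of this constraint is incompatible with nonpositive energy.

Let $f\in\mathcal E_a$, and let $U$ be a nondegenerate pulse. A *small crest* of $U$ is a point $x_*$ with $U'(x_*)=0$ and $0<|U(x_*)|<a$. For large $x$ the profile equation is linear, so that
$$U(x)=A\mathrm e^{-\alpha x}\cos(\beta x+\theta),\qquad A\ne0,\quad\alpha=\tfrac12\sqrt{2-c^2},\quad\beta=\tfrac12\sqrt{2+c^2}.$$
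Thus there are small crests arbitrarily far to the right. The first integral $U'U'''-\frac12U''^2+\frac{c^2}2U'^2+F(U)=0$ shows that
$$|U''(x_*)|=|U(x_*)|\ne0\quad\text{at every small crest.}\tag{3.1}$$

**Lemma 3.2.** *Let $\mathbf v\in X_1$ satisfy $\langle\mathcal L\mathbf v,\mathbf v\rangle\le0$. Suppose that $\mathrm e^{t\mathcal B}\mathbf v$ is bounded for $t\in\mathbb R$, and that its first component is independent of $t$ at each small crest. Then $\mathbf v=0$.*

*Proof.* Suppose that $\mathbf v\ne0$. We complexify $X_1$ and use Naimark's theorem [19]: a commuting family of unitary operators in a Pontryagin space with $K$ negative squares has a common invariant subspace of dimension $K$ on which the form is nonpositive. Let $Z$ be such a subspace for the group $\mathrm e^{t\mathcal B}$.

If $\mathbf v$ is $\mathcal L$-orthogonal to $Z$, the form is nonpositive on $Z+\mathbb C\mathbf v$. No nonpositive subspace has dimension larger than $K_{\rm Ham}$, so $\mathbf v\in Z$. Otherwise there is a $\mathbf z\in Z$ for which
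$$\langle\mathcal L\mathrm e^{t\mathcal B}\mathbf v,\mathbf z\rangle=\langle\mathcal L\mathbf v,\mathrm e^{-t\mathcal B}\mathbf z\rangle$$
does not vanish identically. In both cases there is a bounded linear functional $\ell$ such that $\ell(\mathrm e^{t\mathcal B}\mathbf v)$ is a nonzero exponential polynomial. Being bounded on $\mathbb R$, it is a trigonometric polynomial. Let $\omega$ be one of its frequencies. Then $\mathrm i\omega$ is an eigenvalue of $\mathcal B|_Z$.

We claim that $c\omega\ne0$. Since $\mathcal B$ has no kernel in $X_1$, we have $\omega\ne0$. If $c=0$, an eigenvector in $Z$ has the form $(z,\mathrm i\omega z)$ with $\mathcal A_0z=\omega^2z$. On it the form $\mathcal L$ takes the value $2\omega^2\|z\|_{L^2}^2>0$, which is impossible.

Let $\boldsymbol\phi$ be a weak limit, along a sequence $T\to\infty$, of the averages $T^{-1}\int_0^T\mathrm e^{-\mathrm i\omega t}\mathrm e^{t\mathcal B}\mathbf v\,\mathrm dt$. Then $\ell(\boldsymbol\phi)\ne0$ and $\mathrm e^{t\mathcal B}\boldsymbol\phi=\mathrm e^{\mathrm i\omega t}\boldsymbol\phi$. The first component $\phi\in H^2$ is a nonzero solution of $\mathcal P_2(\mathrm i\omega)\phi=0$. Because $\omega\ne0$, it vanishes at every small crest.

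For large $x$ this ODE has constant coefficients. Its characteristic equation for $\mathrm e^{\mathrm ikx}$ is
$$k^4-c^2k^2+2c\omega k+1-\omega^2=0,$$
and only roots in the open upper half-plane can contribute to $\phi$. The polynomial is real, so there are at most two such roots, counted with multiplicity. Suppose that there are two, $k_1$ and $k_2$. Comparing the cubic and linear coefficients gives
$$\operatorname{Re}k_2=-\operatorname{Re}k_1,\qquad(|k_1|^2-|k_2|^2)\operatorname{Re}k_1=c\omega\ne0.$$
Hence $\operatorname{Im}k_1\ne\operatorname{Im}k_2$. In every case, then, a single exponential dominates, and $\phi$ has no zeros for large $x$. This is a contradiction. ∎

## 4. Application: instability of pulses with positive index

We return to the local family of Section 2.2, and take a Hookean force as the base point. The radius $\delta$ in the next result does not depend on the width $a$ of the Hookean range of $f$. This uniformity is what allows us to pass to forces which are not Hookean.

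**Proposition 4.1.** *Let $f_0\in\mathcal N\cap\mathcal E_{a_0}$. Then $\delta$ and $\mathcal N_0$ can be chosen so that $\mathcal H_f\ge0$ on $\mathcal Y_\delta(f,c)$ whenever $c\in I$ and $f\in\mathcal N_0\cap\mathcal G_a$ for some $a\le\delta$.*

*Proof.* Suppose not. By Lemma 2.3 there are sequences $a_j\le\delta_j\to0$ and $f_j\to f_0$, with $f_j\in\mathcal G_{a_j}$, and compact solutions $\mathbf w_j$ for $f_j$ with $\mathcal H_{f_j}(\mathbf w_j)<0$. Each $\mathbf w_j$ lies for all time in the tube of radius $\delta_j$ about a pulse of $f_0$ with speed in $I$. We may assume that these speeds converge to some $c$.

Define $c_j$ and $\mathbf U_j=\mathbf U_{f_j,c_j}$ by $P(\mathbf U_j)=P(\mathbf w_j)$. Then $c_j\to c$, $U_j\to U=U_{f_0,c}$ in $H^4$, and $E(\mathbf w_j)<E(\mathbf U_j)$. Below, $\mathcal L$, $\mathcal B$ and $X_1$ refer to $U$.

*Step 1: rescaling.* Set
$$\epsilon_j=\sup_t\inf_y\|\tau_y\mathbf w_j(t)-\mathbf U_j\|,$$
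so that $0<\epsilon_j\to0$. After shifts in time and space, the infimum at $t=0$ is attained at $y=0$ and is at least $\epsilon_j/2$. Put
$$\mathbf v_j(t)=\epsilon_j^{-1}\big(\tau_{c_jt}\mathbf w_j(t)-\mathbf U_j\big).$$
Then $\frac12\le\|\mathbf v_j(0)\|\le1$, and $\mathbf v_j(0)$ is orthogonal in $X$ to $\mathbf U_j'$.

The difference $D_j=w_j-U_j(\cdot-c_jt)$ solves $\Box D_j=V_jD_j$ with uniformly bounded potentials $V_j$. By Gronwall's inequality, $\|\mathbf v_j(t)\|\le\mathrm e^{C|t|}$. It follows that $V_j\to1-f_0'(U(\cdot-ct))$ uniformly on bounded time intervals. Along a subsequence,
$$\mathbf v_j(t)\rightharpoonup\mathbf v(t)=\mathrm e^{t\mathcal B}\mathbf v(0),$$
and the first components $v_j$ converge locally uniformly to the first component $v$ of $\mathbf v$.

*Step 2: properties of the limit.* For fixed $t$ choose $y_j$ with $\|\tau_{c_jt}\mathbf w_j(t)-\tau_{y_j}\mathbf U_j\|\le\epsilon_j$. Step 1 gives $\|\tau_{y_j}\mathbf U_j-\mathbf U_j\|=O(\epsilon_j)$, so $y_j=O(\epsilon_j)$. Dividing by $\epsilon_j$ and passing to the limit, we find
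$$\operatorname{dist}(\mathbf v(t),\mathbb R\mathbf U')\le1\qquad\text{for all }t.\tag{4.1}$$
The equality of the momenta gives $\sigma(\mathbf U',\mathbf v(0))=0$. Expanding $E-c_jP$ about its critical point $\mathbf U_j$ gives $\langle\mathcal L\mathbf v_j(0),\mathbf v_j(0)\rangle\le o(1)$. Since $\mathcal L$ is coercive up to a compact form, there is a $\kappa'>0$ with
$$\langle\mathcal L\mathbf v(0),\mathbf v(0)\rangle+\kappa'\limsup_j\|\mathbf v_j(0)-\mathbf v(0)\|^2\le0.$$
Hence $\langle\mathcal L\mathbf v(0),\mathbf v(0)\rangle\le0$ and $\mathbf v(0)\ne0$. Also $\mathbf v(0)$ is orthogonal to $\mathbf U'$. By (2.2),
$$\mathbf v(t)=\mu\mathbf U'+\mathrm e^{t\mathcal B}\tilde{\mathbf v},\qquad0\ne\tilde{\mathbf v}\in X_1,\qquad\langle\mathcal L\tilde{\mathbf v},\tilde{\mathbf v}\rangle\le0,$$
and $\mathrm e^{t\mathcal B}\tilde{\mathbf v}$ is bounded by (4.1).

*Step 3: the crests.* Let $x_*$ be a small crest of $U$, say a local maximum, and put $s=U(x_*)$. By (3.1) and compactness there is a $\gamma\in(0,|s|/8)$ such that
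$$|U'|+|U''|\ge4\gamma\quad\text{wherever}\quad|U-s|\le4\gamma.\tag{4.2}$$
Choose a closed interval $J_*$, with $x_*$ in its interior, on which $x_*$ is the only maximizer of $U$. Set
$$W_j(t,x)=w_j(t,x+c_jt)=U_j+\epsilon_jv_j,\qquad m_j(t)=\max_{x\in J_*}W_j(t,x).$$
Fix $T>0$. For $|t|\le T$ we have $W_j(t,\cdot)\to U$ in $W^{1,\infty}$, uniformly in $t$. The maximizers of $W_j(t,\cdot)$ and of $U_j$ on $J_*$ therefore tend to $x_*$. Evaluating $W_j$ at these two kinds of points gives
$$\epsilon_j^{-1}\Big(m_j(t)-\max_{J_*}U_j\Big)\to v(t,x_*).\tag{4.3}$$

The function $\Omega(k)-k^2$ is bounded. The Strichartz estimate for the Schrödinger group [1, Chapter 8] therefore gives $\|\mathrm e^{\mathrm it\Omega(-\mathrm i\partial_x)}\varphi\|_{L^4([-T,T];L^\infty)}\le C_T\|\varphi\|_{L^2}$. By Duhamel's formula for $D_j$,
$$\|\partial_x^2v_j\|_{L^4([-T,T];L^\infty)}+\|\partial_tv_j\|_{L^4([-T,T];L^\infty)}\le C_T.\tag{4.4}$$
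In particular, the measure of the set $B_j=\{|t|\le T:\ \epsilon_j\|\partial_x^2v_j(t)\|_{L^\infty}>\gamma\}$ tends to zero.

Let $j$ be large and $t\in[-T,T]\setminus B_j$. By (4.2), $|\partial_x^2W_j|\ge\gamma$ at every critical point of $W_j(t,\cdot)$ on $\mathbb R$ with value $m_j(t)$. Moreover, $|m_j(t)|>a_j$. Theorem 3.1 shows that $\partial_tW_j=0$ at the maximizers in $J_*$.

The function $m_j$ is Lipschitz, and at almost every time its derivative equals $\partial_tW_j$ at a maximizer. Using (4.4),
$$\epsilon_j^{-1}\int_{-T}^T|m_j'(t)|\,\mathrm dt\le\int_{B_j}\|\partial_tv_j(t)\|_{L^\infty}\,\mathrm dt\le C_T|B_j|^{3/4}\to0.$$
By (4.3), $v(t,x_*)$ is independent of $t$. Local minima are treated in the same way. Thus $\tilde{\mathbf v}$ satisfies all the hypotheses of Lemma 3.2, and so $\tilde{\mathbf v}=0$. This contradicts Step 2. ∎

*Proof of Theorem 1.1.* The space $\mathcal F\times\mathbb R\times H^4$ is separable and metrizable. Countably many local families, each with a compact interval $I\subset J$, therefore contain all nondegenerate pulses of all forces in $\mathcal F$, up to translation. It suffices to prove (a) for the pulses $U_{f,c}$, $c\in I$, of one family, and for $f$ outside a meager subset of $\mathcal N$.

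For each $f_0\in\mathcal N\cap\bigcup_a\mathcal E_a$ choose $\delta$ and $\mathcal N_0$ as in Proposition 4.1. Shrink $\mathcal N_0$ so that $\|\mathbf U_{f,c}-\mathbf U_c^0\|\le\delta/2$ for $f\in\mathcal N_0$ and $c\in I$. The union of the sets $\mathcal N_0$ is open and dense in $\mathcal N$, and is covered by countably many of them. For each of these, and each $m\in\mathbb N$, set
$$\mathcal D_m=\{f\in\mathcal N_0:\ \mathcal H_f(\mathbf v)\le-1/m\text{ for some }c\in I\text{ and }\mathbf v\in\mathcal Y_\delta(f,c)\}.$$
By Lemma 2.2, $\mathcal D_m$ is closed in $\mathcal N_0$. By Proposition 4.1 it is disjoint from $\bigcup_{a\le\delta}\mathcal G_a$, which is dense in $\mathcal F$. Hence $\mathcal D_m$ is nowhere dense.

For $f\in\mathcal N_0\setminus\bigcup_m\mathcal D_m$, every solution which stays in $\mathcal T_{\delta/2}(\mathbf U_{f,c})$ for $t\ge0$ has $\mathcal H_f\ge0$. If its momentum is that of $\mathbf U_{f,c}$, this says that $E(\mathbf u)\ge E(\mathbf U_{f,c})$. This proves (a).

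If $K_{\rm Ham}=0$, then $\mathcal L$ is positive definite on $X_1$, and the pulse is orbitally stable by the stability theorem of [11]. If $K_{\rm Ham}>0$, choose $\mathbf z\in X_1$ with $\langle\mathcal L\mathbf z,\mathbf z\rangle<0$. Since $d''(c)\ne0$, there are data $\mathbf U+\epsilon\mathbf z+O(\epsilon^2)\,\partial_c\mathbf U$ with the same momentum as $\mathbf U$. Their energy is
$$E(\mathbf U)+\tfrac12\epsilon^2\langle\mathcal L\mathbf z,\mathbf z\rangle+o(\epsilon^2)<E(\mathbf U).$$
By (a) the corresponding solutions leave a fixed tube, which proves (b). ∎

## 5. Example: multi-pulses for the exponential force

By (1.2), Theorem 1.1 shows that for a generic force every nondegenerate pulse with $\mathrm n(\mathcal A_0)\ge2$ is orbitally unstable. This is the situation for multi-pulses.

We recall the results of [12, Section 6] for $f(u)=\mathrm e^u-1$. Assume, as is done there, that the primary pulse is symmetric and transversely constructed, and that it has $\mathrm n(\mathcal A_0)=1$ and $d''(c)>0$. The well-separated $n$-pulses constructed there are then nondegenerate, with
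$$K_{\rm Ham}=n+n_{\rm s}-1,$$
where $n_{\rm s}\in\{0,\dots,n-1\}$ is the number of small negative eigenvalues of $\mathcal A_0$. Pulses with $n_{\rm s}=n-1$ exist for every $n$. For these, the whole index is accounted for by $2n-2$ isolated, purely imaginary polynomial eigenvalues of negative Krein signature.

**Corollary 5.1.** *Under the hypotheses of [12], let $U$ be one of these $n$-pulses, with $n\ge2$ and $n_{\rm s}=n-1$. There is a neighborhood $\mathcal N$ of $\mathrm e^u-1$ in $\mathcal F_1$ such that the continuation of $U$ at the same speed*

*(a) is linearly stable, in the sense that $\mathrm e^{t\mathcal B}$ is bounded on $X_1$, for every $f\in\mathcal N$;*

*(b) is orbitally unstable for every $f$ in a residual subset of $\mathcal N$.*

*Proof.* Nondegeneracy and the value $K_{\rm Ham}=2n-2$ persist near $\mathrm e^u-1$, so (b) follows from Theorem 1.1.

For (a), note that $\mathcal B$ changes by a small bounded operator. The Riesz subspace of the $2n-2$ eigenvalues therefore persists, and $\mathcal L$ remains negative definite on it. It lies in $X_1$ and has dimension $K_{\rm Ham}$, so $\mathcal L$ is positive definite on its $\mathcal L$-orthogonal complement in $X_1$. The group preserves both subspaces and the form, and hence is bounded. ∎

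## 6. Proof of Theorem 3.1

Fix $a>0$. We proceed through three lemmas. The first places the compact solutions in closed classes, the second shows that solutions in these classes are smoother than the force, and the third computes the radiation emitted by a crest.

A *free wave* is a solution of $\Box\psi=0$ of the form
$$\psi(t,x)=\int\mathrm e^{\mathrm ikx\pm\mathrm it\Omega(k)}h(k)\,\mathrm dk,\qquad h\in C_c^\infty(\mathbb R\setminus\{0\}).$$
We write $\boldsymbol\psi=(\psi,\partial_t\psi)$. If $\Box u=G$, then
$$\frac{\mathrm d}{\mathrm dt}\sigma(\mathbf u,\boldsymbol\psi)=\int G\psi\,\mathrm dx.\tag{6.1}$$
For $f\in\mathcal E_a$ and $M\in\mathbb N$, let $\mathcal K_M(f)$ be the set of solutions, defined for all $t\in\mathbb R$, such that:

(K1) $\|\mathbf u(t)\|\le M$ for all $t$;

(K2) $|u|\le a$, and hence $g(u)=0$, outside the cone $\Gamma=\{|x|\le M(1+|t|)\}$;

(K3) $\sigma(\mathbf u(t),\boldsymbol\psi(t))\to0$ as $t\to\pm\infty$, for every free wave with $h$ supported in $|k|\ge4M$.

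Condition (K3) says that the solution neither receives nor emits radiation of high frequency.

**Lemma 6.1.** *Every compact solution belongs to some $\mathcal K_M(f)$. If $f_j\in\mathcal E_a$ converges to $f\in\mathcal E_a$ in $\mathcal F_1$, $u_j\in\mathcal K_M(f_j)$, and $\mathbf u_j(0)\rightharpoonup\mathbf u(0)$, then $u\in\mathcal K_M(f)$.*

*Proof.* For a compact solution, (K1) and (K2) hold when $M$ is large. Since $\Omega''(k)>0$ for $k\ne0$, the function $\boldsymbol\psi(t)$ tends to zero in $L^\infty$, while it remains bounded in $L^2$. Together with compactness this gives (K3).

Conditions (K1) and (K2) pass to limits by Lemma 2.1. We have $|\Omega'(k)|\ge|k|$ for $|k|\ge1$. By nonstationary phase, the waves in (K3) thus decay in $\Gamma$ faster than any power of $|t|$. By (6.1), condition (K3) is equivalent to
$$\sigma(\mathbf u(0),\boldsymbol\psi(0))=\int_{-\infty}^0\!\int g(u)\psi\,\mathrm dx\,\mathrm dt=-\int_0^\infty\!\!\int g(u)\psi\,\mathrm dx\,\mathrm dt.$$
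These identities pass to the limit by dominated convergence. ∎

We will test against free waves which focus at a point $(t_0,x_0)$. For large $\lambda$, and smooth $h$ supported in $\frac12\le|\nu|\le2$, let
$$\psi(t,x)=\Psi_\lambda\big(\lambda^2(t-t_0),\lambda(x-x_0)\big),\qquad\Psi_\lambda(T,Y)=\int\mathrm e^{\mathrm i\nu Y\pm\mathrm iT\sqrt{\nu^4+\lambda^{-4}}}h(\nu)\,\mathrm d\nu.\tag{6.2}$$
The derivatives of $\Psi_\lambda$ are bounded uniformly in $\lambda$. By van der Corput's lemma and nonstationary phase,
$$|\Psi_\lambda(T,Y)|\le C(1+|T|+|Y|)^{-1/2},\tag{6.3}$$
and $|\Psi_\lambda|\le C_N|T|^{-N}$ for $|Y|\le|T|/4$.

Let $(t_0,x_0)$ range over a bounded set, and fix $\rho>0$. At points of $\Gamma$ with $|t-t_0|\ge\rho$ we have $|Y|\le C|T|/\lambda$. Therefore, for every $N$ and all large $\lambda$,
$$\iint_{\Gamma\cap\{|t-t_0|\ge\rho\}}|\psi|\,\mathrm dx\,\mathrm dt\le C_N\lambda^{-N}.\tag{6.4}$$

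**Lemma 6.2.** *Let $u\in\mathcal K_M(f)$, $r\in\mathbb N$, $R>0$, and let $\chi=\chi(t)\in C_c^\infty(\mathbb R)$. Then*
$$\sup_{|x|\le R}\|\chi\,\partial_x^ju(\cdot,x)\|_{H^{r+(3-j)/2}(\mathbb R_t)}\le C,\qquad j=0,1,2,3,\tag{6.5}$$
*where $C$ depends only on $M,r,R,\chi$ and $\|f\|_{C^r([-M,M])}$. In particular, $u$ is smooth. If $f$ ranges over a set which is bounded in $C^4([-M,M])$, then these solutions form a precompact set in $C^3_{\rm loc}(\mathbb R^2)$.*

*Proof.* Choose $\tilde\chi\in C_c^\infty(\mathbb R)$ equal to one near the support of $\chi$. Write $u=z+w$, where $\Box z=\tilde\chi g(u)$ and $z=0$ for large negative $t$. Both $z$ and $w$ are bounded in $X$.

We first show that all derivatives of $w$ are bounded at points $(t_0,x_0)$ with $t_0\in\operatorname{supp}\chi$ and $|x_0|\le R$. Near $t_0$ we have $\Box w=0$, so a bounded range of wave numbers is controlled by the energy. Consider the Littlewood-Paley piece of $w$ with $|k|\sim\lambda$, where $\lambda$ is large. Any derivative of this piece at $(t_0,x_0)$ equals $\sigma(\mathbf w(t_0),\boldsymbol\psi(t_0))$, where $\psi$ is a power of $\lambda$ times a sum of two waves (6.2). Their amplitudes $h$ lie in a bounded subset of $C_c^\infty$. Since $w=u$ for large negative $t$, (K3) and (6.1) give
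$$\sigma(\mathbf w(t_0),\boldsymbol\psi(t_0))=\int_{-\infty}^{t_0}\!\int(1-\tilde\chi)g(u)\psi\,\mathrm dx\,\mathrm dt.$$
By (6.4) this is $O(\lambda^{-N})$ for every $N$. Summing over dyadic $\lambda$ proves the claim.

To estimate $z$, take the Fourier transform in time of $\mathrm e^{-t}z$, with dual variable $\omega$. The operator $\Box$ becomes $\partial_x^4+\zeta$, where
$$\zeta=1+(1+\mathrm i\omega)^2\notin(-\infty,0],\qquad|\zeta|^2=4+\omega^4.$$
The Green's function is $\mathrm i\sum_k\mathrm e^{\mathrm ik|x|}/(4k^3)$, summed over the two roots of $k^4=-\zeta$ in the upper half-plane. For $j\le3$ its $j$th derivative is bounded by $|\zeta|^{(j-3)/4}$. By Plancherel's theorem and Minkowski's inequality,
$$\sup_x\|\chi\,\partial_x^jz(\cdot,x)\|_{H^{m+(3-j)/2}}\le C\int\|\tilde\chi\,g(u(\cdot,y))\|_{H^m}\,\mathrm dy.$$
By (K2), the last integral extends over a bounded interval.

For $m=0$ the right side is bounded, which gives (6.5) with $r$ replaced by $0$. Suppose that (6.5) holds with $r$ replaced by some integer $m<r$, for all $\chi$ and $R$. Then $u(\cdot,y)$ is locally bounded in $H^{m+1}\cap L^\infty$. By Moser's inequality, which uses only $m+1$ derivatives of $g$, so is $g(u(\cdot,y))$. This gives the next step, and (6.5) follows by induction.

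The remaining claims follow from (6.5), Sobolev embedding in $t$, and the equation $\partial_x^4u=-\partial_t^2u-f(u)$. In particular, $r=4$ gives local bounds for all derivatives of order at most four. ∎

Let $|s|>a$. We say that $u$ has a *transversal crossing* of the level $s$ at time $t_*$ if $u(t_*,\cdot)$ has at least one critical point with value $s$, and if
$$\partial_tu\ne0,\qquad\partial_x^2u\ne0$$
at every such point. At these points the map $(t,x)\mapsto(u,\partial_xu)$ has nonzero Jacobian. By (K2) there are only finitely many of them.

Fix a nonzero real function $\vartheta\in C_c^\infty((-1,1))$. For an integer $r\ge4$ and $0<\eta<|s|-a$, set
$$f_\eta(u)=f(u)-\eta^r\vartheta''\Big(\frac{u-s}\eta\Big).\tag{6.6}$$
These forces belong to $\mathcal E_a$, are bounded in $C^r_{\rm loc}$, and converge to $f$ in $C^{r-1}$.

**Lemma 6.3.** *Suppose that $u_\eta\in\mathcal K_M(f_\eta)$ converges to $u$ in $C^3_{\rm loc}$ along a sequence $\eta\to0$. Then $u$ has no transversal crossing of the level $s$.*

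*Proof.* Suppose that there is one at time $t_*$, with critical points $x_1,\dots,x_L$. Put $\Phi=u_\eta-s$. By the inverse function theorem there are disjoint boxes
$$Q_l=\{|t-t_*|\le\rho,\ |x-x_l|\le\rho'\}$$
on which $(\Phi,\Phi_x)$ is bi-Lipschitz, uniformly for small $\eta$. After decreasing $\rho$, we may assume that $|\Phi|+|\Phi_x|$ is bounded below on the rest of the slab $|t-t_*|\le\rho$. By (K2), the part of the slab where $|\Phi|\le\eta$ lies in a fixed bounded set. Consequently, within the slab,
$$\operatorname{area}\{|\Phi|\le\eta,\ |\Phi_x|\le b\}\le C\eta b\qquad\text{for all }b>0.\tag{6.7}$$

Let $(t_\eta,x_\eta)\to(t_*,x_1)$ be the zero of $(\Phi,\Phi_x)$ in $Q_1$. Let $\psi$ be the wave (6.2) which focuses at this point, with the plus sign and with $\lambda=\eta^{-1/2}$. The amplitude $h\in C_c^\infty((1,2))$ will be chosen below. Take $\chi(t)$ supported in the slab and equal to one near $t_*$. By (K3), (6.1) and (6.4), with $g(u)=u-f(u)$ as before,
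$$\iint\chi\,g(u_\eta)\psi\,\mathrm dx\,\mathrm dt+\eta^rI_\eta=O(\eta^{r+2}),\qquad I_\eta=\iint\chi\,\vartheta''(\Phi/\eta)\psi\,\mathrm dx\,\mathrm dt.\tag{6.8}$$

The function $g$ is smooth and independent of $\eta$. By Lemma 6.2 and the composition estimate [1, Theorem 2.87], $\chi g(u_\eta(\cdot,x))$ is bounded in $H^{r+3/2}$, uniformly in $x$ and $\eta$. It vanishes for $x$ outside a fixed interval. The function $\psi(\cdot,x)$ contains only time frequencies larger than $1/\eta$, and by Plancherel's theorem its $L^2$ norm is $O(\eta^{1/2})$. The first integral in (6.8) is therefore $O(\eta^{r+2})$, and we conclude that
$$I_\eta=O(\eta^2).\tag{6.9}$$

We now show that, on the contrary, $I_\eta$ has exact order $\eta^{3/2}$. Let $\varsigma$ be a smooth cutoff which equals one on $[-1,1]$ and is supported in $[-2,2]$. For $A\ge1$ write $I_\eta=I_\eta^{\rm in}+I_\eta^{\rm out}$, where $I^{\rm in}_\eta$ contains the additional factor $\varsigma=\varsigma(\Phi_x/(A\eta^{1/2}))$.

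Two integrations by parts in $x$ give
$$I_\eta^{\rm out}=\eta^2\iint\vartheta(\Phi/\eta)\,\partial_x\Big(\frac1{\Phi_x}\partial_x\frac{\chi(1-\varsigma)\psi}{\Phi_x}\Big)\mathrm dx\,\mathrm dt.$$
On the support we have $|\Phi_x|\ge A\eta^{1/2}$, so each derivative costs at most a factor $C\eta^{-1/2}$. Summing (6.7) over dyadic $b$,
$$|I_\eta^{\rm out}|\le C\eta\iint_{|\Phi|\le\eta,\ |\Phi_x|\ge A\eta^{1/2}}\Phi_x^{-2}\,\mathrm dx\,\mathrm dt\le\frac{C\eta^{3/2}}A,\tag{6.10}$$
with $C$ independent of $A$.

For fixed $A$ and small $\eta$, the integrand of $I^{\rm in}_\eta$ is supported in the boxes, on a set of area $O(A\eta^{3/2})$. On $Q_l$ with $l\ne1$, (6.3) gives $|\psi|\le C\eta^{1/4}$. These boxes thus contribute $o(\eta^{3/2})$.

On $Q_1$ put $t=t_\eta+\eta T$ and $x=x_\eta+\eta^{1/2}Y$. On the support, the bi-Lipschitz bound gives $|t-t_\eta|+|x-x_\eta|\le CA\eta^{1/2}$. Taylor's formula and $|\Phi|\le\eta$ then give $|T|\le CA^2$, so $(T,Y)$ stays bounded. With $p=\partial_tu(t_*,x_1)\ne0$ and $2q=\partial_x^2u(t_*,x_1)\ne0$, we have
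$$\Phi/\eta\to pT+qY^2,\qquad\Phi_x/\eta^{1/2}\to2qY$$
locally uniformly. Hence $\eta^{-3/2}I_\eta^{\rm in}$ converges to
$$I(A)=\iint\vartheta''(pT+qY^2)\,\varsigma(2qY/A)\int\mathrm e^{\mathrm i\nu Y+\mathrm i\nu^2T}h(\nu)\,\mathrm d\nu\,\mathrm dT\,\mathrm dY.$$
Set $\Theta(\omega)=\int\vartheta''(y)\mathrm e^{\mathrm i\omega y}\,\mathrm dy$. Integrating in $T$,
$$I(A)=\frac1{|p|}\int\Theta(\nu^2/p)\,h(\nu)\int\mathrm e^{\mathrm i\nu Y-\mathrm i\nu^2qY^2/p}\,\varsigma(2qY/A)\,\mathrm dY\,\mathrm d\nu.$$
As $A\to\infty$ the inner integral converges, uniformly for $\nu\in[1,2]$, to $C_0/\nu$. Here $C_0=\int\mathrm e^{\mathrm iy-\mathrm iqy^2/p}\,\mathrm dy$ is a Fresnel integral, and is nonzero.

Choose $h(\nu)=h_0(\nu)\overline{\Theta(\nu^2/p)}$, with $h_0\ge0$ a nonzero element of $C_c^\infty((1,2))$. Since $\Theta$ is a nonzero entire function,
$$\lim_{A\to\infty}I(A)=\frac{C_0}{|p|}\int|\Theta(\nu^2/p)|^2\,\frac{h_0(\nu)}\nu\,\mathrm d\nu\ne0.$$
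By (6.10), $\eta^{-3/2}I_\eta$ converges to this nonzero number. This contradicts (6.9). ∎

*Proof of Theorem 3.1.* The closed ball of radius $M$ in $X$ is compact and metrizable in the weak topology. Let $\{\mathcal O_{M,i}\}_{i\in\mathbb N}$ be a base for this topology. By Lemma 6.1 the sets
$$\mathcal C_{M,i}=\{f\in\mathcal E_a:\ \mathbf u(0)\in\overline{\mathcal O}_{M,i}\text{ for some }u\in\mathcal K_M(f)\}$$
are closed, so their boundaries are nowhere dense. Let $\mathcal G_a$ be the complement in $\mathcal E_a$ of the union of these boundaries, and let $f\in\mathcal G_a$.

We claim that no $u\in\mathcal K_M(f)$ has a transversal crossing. Suppose that one does, at a level $s$. By Lemmas 2.1 and 6.2, weak convergence of the data in $\mathcal K_M(f)$ implies convergence in $C^3_{\rm loc}$. By the inverse function theorem and (K2), a transversal crossing of the level $s$ persists under such perturbations, at a nearby time. There is thus an $i$ with $\mathbf u(0)\in\mathcal O_{M,i}$, such that every member of $\mathcal K_M(f)$ with data in $\overline{\mathcal O}_{M,i}$ has a transversal crossing of the level $s$.

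Now $f\in\mathcal C_{M,i}$, and by the definition of $\mathcal G_a$ it is an interior point. Hence there is an $r\ge4$ such that the forces (6.6) belong to $\mathcal C_{M,i}$ for all small $\eta$. Choose $u_\eta\in\mathcal K_M(f_\eta)$ with data in $\overline{\mathcal O}_{M,i}$. By Lemmas 6.1 and 6.2, a subsequence converges in $C^3_{\rm loc}$ to a member of $\mathcal K_M(f)$ with data in $\overline{\mathcal O}_{M,i}$. This limit has a transversal crossing of the level $s$, in contradiction with Lemma 6.3. The claim is proved.

Finally, let $u$ be a compact solution. By Lemmas 6.1 and 6.2 it is smooth and belongs to some $\mathcal K_M(f)$. Suppose that all critical points of $u(t,\cdot)$ with value $s$ are nondegenerate, where $|s|>a$, and that $\partial_tu\ne0$ at one of them. This critical point continues to nearby times $t'$, and its value $s(t')$ is strictly monotone. By (K2) and continuity, all critical points of $u(t',\cdot)$ with value $s(t')$ are still nondegenerate. By Sard's theorem we can choose $t'$ so that $s(t')$ is a regular value of $u:\mathbb R^2\to\mathbb R$. Then $\partial_tu\ne0$ at all of these points, so $u$ has a transversal crossing. This contradicts the claim. ∎
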